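\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[paper=letterpaper,margin=1in]{geometry}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}
\usepackage{xspace}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}

\newcommand{\cN}{\mathcal{N}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\reveal}{\textsc{Reveal}\xspace}
\newcommand{\repair}{\textsc{Repair}\xspace}
\newcommand{\pbase}{\textsc{ParallelBase}\xspace}
\newcommand{\psgs}{\textsc{ParallelSGS}\xspace}
\newcommand{\sgs}{\textsc{SimultaneousGreedys}\xspace}

\title{How Many Rounds Does Greedy Need?\\ The Parallel Complexity of $k$-Extendible Systems}
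\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We present \pbase, a randomized algorithm that finds a maximal independent set of a $k$-extendible system on $n$ elements in $n^{1/3+o(1)}$ rounds of polynomially many independence queries, for every fixed $k$. The exponent $1/3$ is optimal, by a lower bound of Karp, Upfal and Wigderson. For $k\ge2$, the best previous upper bound was their $O(\sqrt n)$; the recent $\tilde O(n^{1/3})$-round algorithm of Khanna, Putterman and Song applies only to matroids. Our algorithm needs a single independence oracle and no decomposition of the system.

We then obtain the best known approximation ratios for submodular maximization over $k$-extendible systems in the same number of rounds: up to a factor of $1+\eps$, they are $(k+1)^2/k$ for non-negative objectives and $k+1$ for monotone ones. The ratios hold on every execution, and no constant ratio is possible with a smaller exponent. The main new tool is a parallel procedure that exposes the first circuit of a random sample, while charging every exposed element to a smallest set that meets all circuits.
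\end{abstract}

\section{Introduction}\label{sec:intro}

Greedy algorithms are the standard way to maximize a submodular function under a combinatorial constraint. They apply to very general constraints because they only ask whether a set is feasible. Their weakness is that each question depends on the answer to the previous one. When oracle calls are slow but can be issued together, the relevant cost is the number of \emph{rounds} of queries, and greedy may need $n$ rounds on $n$ elements.

In this paper, we determine how far this number can be reduced for $k$-extendible systems \cite{Mestre06}. The class contains matroids, intersections of $k$ matroids, $b$-matchings and several scheduling constraints. Its sequential theory is nearly complete. Feldman, Harshaw and Karbasi \cite{FHK20} gave the algorithm \sgs, with ratio $(k+1)^2/k$ in general and $k+1$ for monotone objectives. They also showed that these ratios can be approached in nearly linear time, and that polynomially many queries cannot give a ratio below $k+1/2$.

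The obstacle to a parallel algorithm is already present for the objective $f(S)=|S|$, where greedy simply finds a maximal independent set, or \emph{base}. Karp, Upfal and Wigderson \cite{KUW88} proved that $O(\sqrt n)$ rounds suffice to find a base of any independence system, and that $\tilde\Omega(n^{1/3})$ rounds are needed even for matroids. The gap stood for four decades, until Khanna, Putterman and Song \cite{KPS25,KPS26} closed it for matroids with an $\tilde O(n^{1/3})$-round algorithm. Their approach uses two properties that fail for $k\ge2$. First, an independent set plus one element has at most one circuit in a matroid, but may have exponentially many in a $2$-extendible system. Second, in a matroid one may delete any element spanned by the remaining ones. In a $k$-extendible system, an element is ruled out only by the solution actually chosen.

Our main contribution is \pbase, which finds a base of any $k$-extendible system in $n^{1/3+o(1)}$ rounds for fixed $k$ (Theorem~\ref{thm:base}). Thus the round complexity has the same exponent for every $k$ as for matroids. To our knowledge, no bound below $\sqrt n$ was known for any $k\ge2$.

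The new algorithmic idea is to \emph{reveal} elements before deleting them. Give each element a random arrival time, and consider the first circuit to appear. In a few layers, we reveal the times of the elements most likely to lie in this circuit, given the times revealed so far. Nothing is deleted meanwhile, so the target does not move, and it is fully exposed after polylogarithmically many layers. We then delete the revealed set $K$, and prove two facts about it. Extendibility allows us to charge $K$ to a smallest set meeting all circuits, so little is wasted. An inequality for decision trees shows that deleting $K$ delays the first circuit by about $1/\sqrt{|K|}$. Hence each deletion either removes $n^{2/3}$ elements or gains $n^{-1/3}$ time, and about $n^{1/3}$ deletions suffice.

Our second contribution is \psgs, a parallel form of \sgs that keeps both of its ratios up to a factor of $1+\eps$ (Theorem~\ref{thm:submodular}). Earlier parallel greedy algorithms draw a random greedy sequence, which \pbase does not provide. We show that an arbitrary base is enough. Table~\ref{tab:summary} compares these results with previous work.

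\begin{table}[ht]
\centering\small
\begin{tabular}{c|c|c|c}
\textbf{Algorithm} & \textbf{Constraint} & \textbf{Output} & \textbf{Independence rounds}\\\hline
Karp, Upfal, Wigderson \cite{KUW88} & any & a base & $O(\sqrt n)$\\
Khanna, Putterman, Song \cite{KPS26} & matroid & a base & $\tilde O(n^{1/3})$\\
\pbase \textbf{(this work)} & $k$-extendible & a base & $n^{1/3+o(1)}$\\\hline
\sgs \cite{FHK20} & $k$-extendible & ratio $(k+1)^2/k$ & $O(n)$\\
Cui et al.\ \cite{Cui23} & $k$-system & ratio $(1+\sqrt{k+1})^2+\eps$ & $\tilde O(\sqrt n)$\\
\psgs \textbf{(this work)} & $k$-extendible & ratio $(k+1)^2/k+\eps$ & $n^{1/3+o(1)}$\\\hline
Lower bound \cite{KUW88,BRS19} & matroid & a base, or any constant ratio & $\tilde\Omega(n^{1/3})$
\end{tabular}
\caption{Round complexities for fixed $k$ and $\eps$. Cui et al.\ count only rounds of value queries; their entry uses the method of \cite{KUW88} to generate feasible sequences.}
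\label{tab:summary}
\end{table}

\paragraph{Organization}
Section~\ref{sec:related} discusses related work, and Section~\ref{sec:prelim} gives the definitions. Section~\ref{sec:repair} presents and analyzes the revealing procedure. Section~\ref{sec:base} uses it to find a base, and Section~\ref{sec:submodular} treats submodular objectives. Section~\ref{sec:hardness} compares the results with the known lower bounds, and Section~\ref{sec:conclusion} concludes.

\subsection{Related Work}\label{sec:related}

The ratio $k+1$ for monotone objectives is due to Fisher, Nemhauser and Wolsey \cite{FNW78}. The ratio $(k+1)^2/k$ was first obtained in expectation by subsampling \cite{FHK17}, and then deterministically by growing $k+1$ disjoint solutions \cite{FHK20}. Section~\ref{sec:submodular} takes the disjoint solutions and their charging argument from \cite{FHK20}, and the decreasing thresholds from Badanidiyuru and Vondr\'ak \cite{BV14}.

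Balkanski and Singer \cite{BS18} initiated the study of rounds in submodular maximization. Balkanski, Rubinstein and Singer \cite{BRS19} treated matroids and their intersections by adding prefixes of random greedy sequences, using $\tilde O(\sqrt n)$ rounds of independence queries. Cui et al.\ \cite{Cui23} extended this method to non-monotone objectives over $k$-systems. Chekuri and Quanrud \cite{CQ19} obtained polylogarithmically many rounds for matchoids, given a span oracle for each matroid. Such oracles can be simulated using \cite{KPS26} when each matroid has its own independence oracle, but a $k$-extendible system offers no such decomposition. We borrow the prefix rule of \cite{BRS19}, the removal of elements with negative gain from Chen and Kuhnle \cite{CK24}, and the sample-and-prune argument of Kumar et al.\ \cite{KMVV15}.

The closest work is that of Khanna, Putterman and Song \cite{KPS25,KPS26}. They also study the first circuit of a random order and peel off the elements likely to be in it, and their bound on the number of peelings also comes from square-root fluctuations. They count matroid circuits through duality, using Quanrud's extension \cite{Quanrud24} of Karger's cut-counting bound \cite{Karger93}. Our Lemma~\ref{lem:count} plays a similar role without duality. The first half of the proof of Lemma~\ref{lem:delay} is the argument of O'Donnell and Servedio \cite{OS07} for monotone decision trees.

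\section{Preliminaries}\label{sec:prelim}

Throughout, $\cN$ is a ground set of size $n$. We write $X+u$ and $X-u$ for adding and removing an element. The random set $X(p)$ contains each element of $X$ independently with probability $p$.

\subsection{Submodular functions}
For $f\colon2^\cN\to\mathbb R$, let $f(u\mid X)=f(X+u)-f(X)$. The function is \emph{submodular} if $f(u\mid X)\ge f(u\mid X')$ whenever $X\subseteq X'$ and $u\notin X'$. It is \emph{monotone} if all these gains are non-negative. If $f$ is non-negative and submodular and $S_1,\dots,S_\ell$ are disjoint, then for every set $O$,
\begin{equation}\label{eq:disjoint}
\sum_{j=1}^\ell f(O\cup S_j)\ \ge\ (\ell-1)f(O)+f(O\cup S_1\cup\dots\cup S_\ell)\ \ge\ (\ell-1)f(O).
\end{equation}

\subsection{Independence systems}
An \emph{independence system} is a non-empty family $\cI\subseteq2^\cN$ closed under taking subsets. A \emph{base} of $X$ is a maximal independent subset of $X$, and a \emph{circuit} is a minimal dependent set. A \emph{deletion set} of $X$ is a set $D\subseteq X$ with $X\setminus D\in\cI$, and $d(X)$ is the least size of one.

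The system is \emph{$k$-extendible} if the following holds: whenever $A\subseteq B\in\cI$, $u\notin B$ and $A+u\in\cI$, some $Y\subseteq B\setminus A$ with $|Y|\le k$ satisfies $(B\setminus Y)+u\in\cI$. For $A\in\cI$, the \emph{contraction} is $\cI_A=\{X\subseteq\cN\setminus A: A\cup X\in\cI\}$. We view it as a system on $\cN$ in which the elements of $A$ are dependent singletons. We write $d_A$ for its deletion number, and note that $d_A(X)$ is non-decreasing in both $A$ and $X$. Contractions and restrictions of $k$-extendible systems are $k$-extendible, directly from the definition.

\begin{lemma}\label{lem:basic}
Let $\cI$ be $k$-extendible.
\begin{enumerate}
\item[(a)] If $A,B\in\cI$, then some $Y\subseteq B\setminus A$ with $|Y|\le k|A\setminus B|$ satisfies $A\cup(B\setminus Y)\in\cI$.
\item[(b)] If $d(X)=1$, then every minimal deletion set of $X$ has at most $k$ elements.
\end{enumerate}
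\end{lemma}
\begin{proof}
For (a), insert the elements of $A\setminus B$ into $B$ one at a time. Each time, apply the definition with the part of $A$ already present as the smaller set. For (b), let $X-u\in\cI$ and let $D$ be a minimal deletion set. If $u\in D$, then $D=\{u\}$. Otherwise, (a) applied to $X\setminus D$ and $X-u$ gives a deletion set $Y\subseteq D$ with $|Y|\le k$, and $Y=D$ by minimality.
\end{proof}

\subsection{Problem statement}
We are given $k$ and an independence oracle for a $k$-extendible system $\cI$. The first problem is to find a base of $\cN$. In the second, we also have a value oracle for a non-negative submodular function $f$, and wish to approximate $\OPT=\max_{S\in\cI}f(S)$.

An algorithm submits its queries in rounds, and the queries of a round may depend only on the answers of earlier rounds. Computation between rounds is not counted; for our algorithms it takes polynomial time when $k$ is fixed.

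\section{Removing Circuits in Parallel}\label{sec:repair}

In this section we present \repair. Given a set $R$, it deletes not many more than $d(R)$ elements, so that a random fraction of the rest is likely to be independent. We use the parameters
\[
\rho=\frac1{4k},\qquad \Lambda=(k+20)\log_2(n+1),\qquad L=\lceil8\Lambda\ln n\rceil .
\]
We assume that $16\Lambda\le n^{1/100}$; the other case is handled in the proof of Theorem~\ref{thm:base}. In particular, $n$ is large enough to absorb the constants below.

Give each element $v$ an independent time $t_v$, uniform in $[0,1]$. For a set $W$, let $T(W)$ be the least $t$ for which $\{v\in W:t_v\le t\}$ is dependent, with $T(W)=\infty$ if $W\in\cI$. Define
\[
\varphi(W)=\Pr[T(W)\le\rho]=\Pr[W(\rho)\notin\cI].
\]

Fix times on $W$ and a chain $K_0\subseteq K_1\subseteq\cdots$ of subsets of $W$. We define \emph{witnesses} $U_0\supseteq U_1\supseteq\cdots$ as follows. If $T(W)>\rho$, they are all empty. Otherwise, let $X=\{v\in W:t_v\le T(W)\}$ and $U_{-1}=X$. Then $U_l$ is a minimal subset of $U_{l-1}\setminus K_l$ whose union with $X\cap K_l$ is dependent. Such a subset exists by induction, and we choose it by deleting elements in a fixed order. Intuitively, $U_l$ is the part of the first circuit that $K_l$ has not yet exposed. Note that
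\begin{equation}\label{eq:empty}
U_l=\varnothing\quad\Longrightarrow\quad \min\{T(K_l),\rho\}=\min\{T(W),\rho\}.
\end{equation}

\reveal draws one vector of times, called the \emph{true} times, but looks only at the times of the set $K_l$ revealed so far. A \emph{completion} keeps the true times on $K_l$ and draws fresh ones on $W\setminus K_l$.

\begin{algorithm}[H]
\DontPrintSemicolon
\caption{\reveal$(W)$}
Draw the true times, and let $K_0\gets\varnothing$.\;
\For{$l=0$ \KwTo $L-1$}{
Draw $n^{10}$ independent completions, and compute the witness $U_l$ of each.\;
Let $\hat\sigma_v$ be the fraction of these witnesses containing $v$, and let $\hat\sigma=\sum_v\hat\sigma_v$.\;
Let $K_{l+1}\gets K_l$.\;
\If{$\hat\sigma>0$}{
Choose $\theta>0$ such that $\sum_v\max\{\hat\sigma_v-\theta,0\}=\hat\sigma/(2\Lambda)$.\;
Add each $v\in W\setminus K_l$ to $K_{l+1}$ independently with probability $\min\{1,\hat\sigma_v/\theta\}$.\;}
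}
\Return $K=K_L$.
\end{algorithm}

\begin{algorithm}[H]
\DontPrintSemicolon
\caption{\repair$(R,\eta)$}
Let $W\gets R$.\;
\For{$\lceil384\,n^{1/3}/\eta^3\rceil$ stages}{$W\gets W\setminus\reveal(W)$.\;}
\Return $Z=R\setminus W$.
\end{algorithm}

We call an iteration of \reveal a \emph{layer}. The analysis repeatedly uses the following fact: conditioned on everything \reveal has used so far, the true times of the unrevealed elements are independent and uniform.

\begin{observation}\label{obs:cost}
\repair uses $O(n^{1/3}\eta^{-3}\Lambda\log n)$ rounds of $n^{O(k)}$ queries.
\end{observation}
\begin{proof}
It suffices to compute the witness of a completion in two rounds. The first round queries all prefixes in time order and finds $X$. Since $d(X)=1$, Lemma~\ref{lem:basic}(b) shows that a second round, querying $X\setminus D$ for all $|D|\le k$, finds every minimal deletion set of $X$. A subset of $X$ is independent exactly when it avoids one of these sets, so the witnesses require no further queries.
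\end{proof}

\begin{proposition}\label{prop:repair}
Let $\cI$ be $k$-extendible and $n^{-1/4}\le\eta\le1$. The output $Z$ of \repair$(R,\eta)$ satisfies
\[
\bE|Z|\le4\Lambda\,d(R)+n^{-10}\qquad\text{and}\qquad\bE\,\varphi(R\setminus Z)\le2\eta .
\]
\end{proposition}

The next three subsections show that the output of \reveal determines the time of the first circuit, that it is small, and that deleting it delays the first circuit.

\subsection{The revealed set determines the first circuit}

\begin{lemma}\label{lem:finds}
With probability at least $1-n^{-2}$, the true times satisfy $\min\{T(K),\rho\}=\min\{T(W),\rho\}$.
\end{lemma}
\begin{proof}
Let $U_l$ denote the witnesses of the true times. Condition on the history before layer $l$, and put $\sigma_v=\Pr[v\in U_l]$ and $\sigma=\sum_v\sigma_v$. The completions have the same conditional law as the true times. Hence the error $e=\sum_v|\hat\sigma_v-\sigma_v|$ has expectation at most $n/\sqrt{n^{10}}=n^{-4}$.

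Let $Q=\{v:\hat\sigma_v\ge\theta\}$, with $Q=\varnothing$ if $\hat\sigma=0$. The choice of $\theta$ gives $\sum_{v\in Q}\hat\sigma_v\ge\hat\sigma/(2\Lambda)$, and so $\sum_{v\in Q}\sigma_v\ge\sigma/(2\Lambda)-2e$. All of $Q$ is revealed, so $U_{l+1}\subseteq U_l\setminus Q$. Moreover, $Q$ is conditionally independent of the unrevealed true times. Removing the conditioning, we get
\[
\bE|U_{l+1}|\le\Big(1-\frac1{2\Lambda}\Big)\bE|U_l|+2n^{-4}.
\]
Therefore $\bE|U_L|\le n\exp(-L/(2\Lambda))+4\Lambda n^{-4}\le n^{-2}$. The lemma follows from \eqref{eq:empty} and Markov's inequality.
\end{proof}

\subsection{The revealed set is small}

A deletion set meets every circuit. The next lemma shows that, within a random sample, it contains a noticeable fraction of every circuit.

\begin{lemma}\label{lem:count}
Let $M$ be a deletion set of $W$ in a $k$-extendible system. With probability at least $1-2(n+1)^{-40}$, every circuit $C\subseteq W(\rho)$ satisfies $|C|\le\Lambda|C\cap M|$.
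\end{lemma}
\begin{proof}
We count the circuits $C\subseteq W$ with $|C|=s$ and $|C\cap M|=j$, where necessarily $j\ge1$. Let $S=W\setminus M$, pick $y\in C\cap M$, and put $Q=(C\cap M)-y$. Extend $C-y$ to a base $B$ of $S\cup Q$. By Lemma~\ref{lem:basic}(a), all but $k(j-1)$ elements of $S$ can be added to $B$ together. Since $B$ is a base, $|S\setminus B|\le k(j-1)$. The pair $(y,B)$ is determined by $y$, $Q$ and $S\setminus B$, so there are at most $(n+1)^{(k+1)j}$ such pairs.

Given the pair, $C$ is a circuit of $B+y$, whose minimal deletion sets have size at most $k$ by Lemma~\ref{lem:basic}(b). Fix an order on these sets, and build $C$ one element at a time. The current part $C'\subsetneq C$ is independent, so it avoids some minimal deletion set; take the first one. As $C$ is dependent, it meets this set, and we append an element of the intersection. Each step has at most $k$ options, so at most $k^s$ circuits of size $s$ belong to the pair.

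A given circuit lies in $W(\rho)$ with probability $\rho^s$, and $k\rho=1/4$. Thus the failure probability is at most
\[
\sum_{j\ge1}\sum_{s>\Lambda j}(n+1)^{(k+1)j}4^{-s}\le\frac43\sum_{j\ge1}(n+1)^{-(k+39)j}\le2(n+1)^{-40}.\qedhere
\]
\end{proof}

We cannot apply this lemma with one fixed deletion set throughout \reveal, because a witness need not meet the set once some of its elements have been revealed. We therefore let the deletion set grow, and show that it grows as a subcritical branching process.

\begin{lemma}\label{lem:small}
For every deletion set $Y$ of $W$, we have $\bE|K|\le4\Lambda\,\bE|K\cap Y|+n^{-20}$.
\end{lemma}
\begin{proof}
For the analysis, reveal the elements chosen in each layer one at a time, in a fixed order. Let $K'$ be the set revealed so far, and let
\[
J=\{v\in K':t_v\le\rho\text{ and }t_v<T(K')\},
\]
which is independent. We maintain a set $M$ of \emph{marked} elements, initially $Y$, such that
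\begin{equation}\label{eq:marks}
J\cup\big(W\setminus(K'\cup M)\big)\in\cI .
\end{equation}
When $v$ is revealed, $T(K')$ cannot increase, so $J$ gains no element other than $v$. Hence the set in \eqref{eq:marks} gains no element unless $v$ is marked and enters $J$. In that case, the new set without $v$ is independent, and so is the new $J$. Lemma~\ref{lem:basic}(a) then gives at most $k$ unrevealed elements whose marking restores \eqref{eq:marks}.

Let $a$ be the number of elements that are marked at the moment they are revealed. Given the past, each of them has $t_v\le\rho$ with probability $\rho$, and only then can it create marks. So the expected number of new marks is at most $k\rho\,\bE a=\bE a/4$. This gives $\bE a\le\bE|K\cap Y|+\bE a/4$, and hence
\begin{equation}\label{eq:branching}
\bE a\le2\,\bE|K\cap Y| .
\end{equation}

Now condition on the history before layer $l$, which fixes $K_l$, $J$ and $M$. Consider a completion with a non-empty witness $U_l$. The set $A=X\cap K_l$ is then independent, so it is one of the at most $n+1$ prefixes of $J$ in time order. The witness is a circuit of $\cI_A$, and consists of unrevealed elements with times at most $\rho$. By \eqref{eq:marks}, $M\setminus K_l$ is a deletion set of $W\setminus K_l$ in $\cI_A$. Apply Lemma~\ref{lem:count} to each prefix and each completion. Except with probability $n^{-28}$, all the sampled witnesses satisfy $|U_l|\le\Lambda|U_l\cap M|$, and thus $\sum_{v\in M}\hat\sigma_v\ge\hat\sigma/\Lambda$.

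In this event, if $\hat\sigma>0$, the choice of $\theta$ yields
\[
\sum_{v\in M}\min\{\hat\sigma_v,\theta\}\ \ge\ \frac{\hat\sigma}\Lambda-\frac{\hat\sigma}{2\Lambda}\ \ge\ \frac1{2\Lambda}\sum_v\min\{\hat\sigma_v,\theta\}.
\]
Dividing by $\theta$, the expected number of elements revealed in the layer is at most $2\Lambda$ times the expected number of those that lie in $M$. Summing over the layers gives $\bE|K|\le2\Lambda\,\bE a+Ln\cdot n^{-28}$. Together with \eqref{eq:branching}, this proves the lemma.
\end{proof}

\subsection{Deleting the revealed set makes progress}

We measure progress by the potential
\[
\Phi(W)=\bE\sqrt{\min\{T(W),\rho\}}\ \in[0,1],
\]
which can only increase when elements are deleted from $W$.

\begin{lemma}\label{lem:delay}
Let $q=\bE|K|$. If $\varphi(W)\ge\eta\ge n^{-1/4}$, then
\[
\bE\,\Phi(W\setminus K)-\Phi(W)\ \ge\ \frac{\eta^2}{96(\sqrt q+1)} .
\]
\end{lemma}
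\begin{proof}
We first show that $T(W)$ is not concentrated. Fix $t\in(0,\rho)$. Let $g$ and $\hat g$ be the indicators of $T(W)\le t$ and $T(K)\le t$, and let $\xi_v=\mathbf 1[t_v\le t]-t$. Differentiating the polynomial $F(t)=\Pr[T(W)\le t]$ term by term gives
\[
t(1-t)F'(t)=\bE\Big[g\sum_{v\in W}\xi_v\Big]=\bE\Big[\hat g\sum_{v\in K}\xi_v\Big]+\bE\Big[(g-\hat g)\sum_{v\in W}\xi_v\Big].
\]
The second equality holds because the revealed data determine $\hat g$, while each unrevealed $\xi_v$ has conditional mean zero. The sum $\sum_{v\in K}\xi_v$ is a martingale in the order of revealing, so its second moment is $qt(1-t)$. The sum over $W$ has second moment at most $nt(1-t)$, and $\Pr[g\ne\hat g]\le n^{-2}$ by Lemma~\ref{lem:finds}. The Cauchy--Schwarz inequality now gives $F'(t)\le(\sqrt q+1)/\sqrt{t(1-t)}$.

Since $\rho\le1/4$, the density of $\sqrt{T(W)}$ on $(0,\sqrt\rho)$ is therefore at most $3(\sqrt q+1)$. This range has probability at least $\eta$. Let $G=\sqrt{\min\{T(W),\rho\}}$. With probability at least $\eta/2$, $G$ is at distance more than $\eta/(12(\sqrt q+1))$ from $\Phi(W)$. Thus
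\begin{equation}\label{eq:spread}
\bE|G-\Phi(W)|\ \ge\ \frac{\eta^2}{24(\sqrt q+1)} .
\end{equation}

Next, we show that little progress would force $G$ to be concentrated. Let $\delta=\bE\,\Phi(W\setminus K)-\Phi(W)$. Define $\hat G$ and $G'$ like $G$, from the same true times, with $K$ and $W\setminus K$ in place of $W$. The revealed data determine $\hat G$, and the conditional expectation of $G'$ given these data is $\Phi(W\setminus K)$. Since $G'\ge G$ and $\Phi(W\setminus K)\ge\Phi(W)$ always hold,
\[
\bE|G'-G|=\bE|\Phi(W\setminus K)-\Phi(W)|=\delta .
\]
Lemma~\ref{lem:finds} gives $\bE|\hat G-G|\le n^{-2}$. By the conditional Jensen inequality,
\[
\bE|\hat G-\Phi(W\setminus K)|\le\bE|\hat G-G'|\le n^{-2}+\delta .
\]
The triangle inequality then yields $\bE|G-\Phi(W)|\le2n^{-2}+2\delta$. Comparing with \eqref{eq:spread}, we get $\delta\ge\eta^2/(48(\sqrt q+1))-n^{-2}$. Finally, $\eta^2/(96(\sqrt q+1))\ge1/(192n)\ge n^{-2}$.
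\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:repair}]
Let $Y$ be a smallest deletion set of $R$. At every stage, $Y\cap W$ is a deletion set of $W$. The sets deleted in different stages are disjoint, and there are at most $n^2$ stages. Summing Lemma~\ref{lem:small} over the stages proves the first bound.

For the second bound, consider $\Phi(W)+|R\setminus W|/n$, which lies in $[0,2]$ and never decreases. In a stage that begins with $\varphi(W)\ge\eta$, its expected increase is at least
\[
\frac{\eta^2}{96(\sqrt q+1)}+\frac qn\ \ge\ \frac{\eta^2}{192\,n^{1/3}},
\]
as one sees by distinguishing whether $q\le n^{2/3}$. So the expected number of such stages is at most $384n^{1/3}/\eta^2$. Since $\varphi(W)$ never increases, $\varphi(R\setminus Z)\ge\eta$ implies that all stages were of this kind. By Markov's inequality, this has probability at most $\eta$. Hence $\bE\,\varphi(R\setminus Z)\le2\eta$.
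\end{proof}

\section{Finding a Base}\label{sec:base}

\repair lets us add most of a random batch, but a base must also block every element it omits. \pbase achieves this by adding batches at geometrically decreasing rates. If batches at one rate conflict with the solution, then after many smaller batches have been added, the smaller ones must conflict too. Otherwise their union would be a large batch with few conflicts. At the lowest rate, the batch is small enough for sequential greedy, and its conflicts certify that many elements are blocked.

Let $\gamma=\big\lceil\exp\sqrt{\ln n\cdot\ln(16\Lambda)}\,\big\rceil$ and $\eta=1/(400\gamma^2)$. The assumption $16\Lambda\le n^{1/100}$ gives $16\Lambda\le\gamma\le2n^{1/10}$ and $\eta\ge n^{-1/4}$.

\begin{algorithm}[H]
\DontPrintSemicolon
\caption{\pbase$(\cN,\cI,k)$}
Let $A\gets\varnothing$.\;
\While{$V\gets\{v:\{v\}\in\cI_A\}$ is non-empty}{
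Let $m$ be the largest positive integer with $\rho|V|\gamma^{-m}\ge1$, or $0$ if there is none.\;
\For{level $i=1$ \KwTo $m$}{
\For{$8k\gamma$ steps}{
Draw $R\gets V(\gamma^{-i})$, and run $Z\gets\repair(R,\eta)$ in the system $\cI_A$.\;
Draw $B\gets R(\rho)$. If $B\setminus Z\in\cI_A$, add $B\setminus Z$ to $A$.\;}}
Scan $V(\gamma^{-m})$ in a fixed order, adding each element that keeps $A$ independent.\label{line:scan}\;}
\Return $A$.
\end{algorithm}

\begin{theorem}\label{thm:base}
There is an algorithm that always returns a base of a given $k$-extendible system, makes $n^{O(k)}$ independence queries per round, and uses
\[
n^{1/3}\cdot2^{O\left(\sqrt{\log n\,\cdot\,\log(k\log n)}\right)}
\]
rounds in expectation. For fixed $k$, this is $n^{1/3+o(1)}$ rounds of polynomially many queries.
\end{theorem}

We call an iteration of the while loop a \emph{pass}. The set $V$ stays fixed during a pass.

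\begin{lemma}\label{lem:pass}
A pass that begins with the set $V$ leaves at most $(1-1/\gamma)|V|$ elements for the next pass, in expectation.
\end{lemma}
\begin{proof}
If $m=0$, then Line~\ref{line:scan} scans all of $V$ and nothing is left. Assume $m\ge1$, let $p_i=\gamma^{-i}$, and let $A_i$ be the solution after level $i$. Define $h_0=1$ and, for $i\ge1$,
\[
h_i=\frac{\bE\,d_{A_i}(V(p_i))}{p_i|V|},
\]
where the sample is independent of $A_i$. The \emph{loss} of a step is $|B|$ minus the number of elements that the step adds. We bound the expected total loss of level $i$ from both sides.

For the upper bound, let $\mu=\bE|B|=\rho p_i|V|\ge1$. The loss of a step is at most $|B\cap Z|$ if its test succeeds, and is $|B|$ otherwise. By Proposition~\ref{prop:repair} and the monotonicity of $d_A$ in $A$, we have $\bE|B\cap Z|=\rho\,\bE|Z|\le4\Lambda h_i\mu+n^{-10}$. The test fails with probability at most $2\eta$, and $\bE|B|^2\le2\mu^2$. By Cauchy--Schwarz, failures contribute at most $\mu/(10\gamma)$. Since $8k\gamma\mu=2p_{i-1}|V|$, the expected total loss is at most
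\[
2p_{i-1}|V|\Big(4\Lambda h_i+\frac1{4\gamma}\Big).
\]

We claim that it is also at least $h_{i-1}p_{i-1}|V|$. For $i=1$, the batches have expected total size $2|V|$, and at most $|V|$ elements can be added. For $i\ge2$, let $X$ be the union of the batches. The elements added during the level form a subset of $X$ that is independent in $\cI_{A_{i-1}}$, so the total loss is at least $d_{A_{i-1}}(X)$. The set $X$ is independent of $A_{i-1}$, and it contains each element of $V$ independently with probability at least $1-e^{-2p_{i-1}}\ge p_{i-1}$. This proves the claim.

The two bounds give $h_{i-1}\le8\Lambda h_i+1/(2\gamma)$. Hence $h_{i-1}\ge1/\gamma$ implies $h_i\ge h_{i-1}/(16\Lambda)$. As $m\le\ln n/\ln\gamma$, we have $(16\Lambda)^m\le\gamma$. By induction, $h_i\ge(16\Lambda)^{-i}\ge1/\gamma$ for all $i\le m$.

Finally, view Line~\ref{line:scan} as a scan of all of $V$ that tosses the coin of each element at its turn. Call an element \emph{closed} if, at its turn, it is already in $A$ or cannot be added. The sampled closed elements form a deletion set of the sample in $\cI_{A_m}$, so their expected number is at least $h_mp_m|V|$. Whether an element is closed does not depend on its own coin. Thus at least $h_m|V|\ge|V|/\gamma$ elements are closed in expectation, and none of them appears in the next pass.
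\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:base}]
If $16\Lambda>n^{1/100}$, then $n\le\gamma^{10}$, and sequential greedy meets the bound. Otherwise, run \pbase. Its solution is always independent, and it stops only at a base. By Lemma~\ref{lem:pass}, the expected number of passes is $O(\gamma\log n)$. A pass calls \repair $O(k\gamma\log n)$ times, and Line~\ref{line:scan} takes at most $4k\gamma$ rounds in expectation. Since $k$, $\Lambda$ and $\log n$ are at most $\gamma$, Observation~\ref{obs:cost} bounds the expected total by $n^{1/3}\gamma^{O(1)}$ rounds.
\end{proof}

\section{Simultaneous Greedys in Parallel}\label{sec:submodular}

In this section we present \psgs, which uses Theorem~\ref{thm:base} as a black box. We may assume that all singletons are independent. Let $\Delta=\max_uf(u\mid\varnothing)$. If $\Delta\le0$, the empty set is optimal, so assume $\Delta>0$. For $\eps\in(0,1/8)$, set
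\[
\ell=k+1,\qquad H=\Big\lceil\frac{\ln(n/\eps)}\eps\Big\rceil,\qquad\beta=\frac{\eps}{8k(H+1)(\log_2n+1)} .
\]
We run the algorithm in parallel for each guess $\Gamma=2^i\max\{f(\varnothing),\Delta\}$ with $0\le i\le\lceil\log_2(n+1)\rceil$, and return the best output. One of these guesses is \emph{correct}, meaning that $\OPT\le\Gamma\le2\OPT$.

The algorithm grows disjoint sequences $S_1,\dots,S_\ell$ under a decreasing threshold $\tau$. It may also permanently \emph{discard} an element for a particular solution. An element $u$ is a \emph{candidate} for $j$ if it is in no solution, has not been discarded for $j$, and satisfies $S_j+u\in\cI$ and $f(u\mid S_j)\ge\tau$.

Let $D\in\cI_{S_j}$ be a non-empty set of candidates. Given an order of $D$, take its shortest prefix $P$ such that fewer than $(1-\eps)|D|$ elements of $D\setminus P$ have gain at least $\tau$ with respect to $S_j\cup P$. An element of $P$ is \emph{bad} if its gain is below $\tau$ when the elements of $P$ are appended to $S_j$ in order. The prefix is \emph{acceptable} if at most $2\eps|P|$ of its elements are bad.

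\begin{algorithm}[H]
\DontPrintSemicolon
\caption{\psgs$(\cN,f,\cI,\eps,\Gamma)$}
Let $S_1,\dots,S_\ell\gets\varnothing$.\;
\For{$\tau=\Delta,(1-\eps)\Delta,\dots,(1-\eps)^H\Delta$, and for each such $\tau$, $j=1,\dots,\ell$}{
Let $r\gets\min\{n,\lceil2\Gamma/\tau\rceil\}$.\;
\While{the set $V$ of candidates for $j$ is non-empty}{
Let $V'$ consist of $\lceil2r\log_2(n+1)\rceil+1$ independent uniform draws from $V$.\;
\Repeat{$|D|\le\beta r$}{
Find a base $D$, in $\cI_{S_j}$, of the candidates remaining in $V'$.\;
\lIf{$|D|>\beta r$}{append an acceptable prefix of $D$ to $S_j$, and abort if $|S_j|>r$.}}
Let $V''$ be the set of candidates $u\notin D$ with $S_j\cup D+u\in\cI$.\;
\lIf{$|V''|\le|V|/2$}{discard for $j$ all candidates outside $V''$.\label{line:discard}}
}}
Let $S_j^+$ be the set of elements of $S_j$ whose gain was non-negative when they were appended.\;
\Return the best of $S_1^+,\dots,S_\ell^+$.
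\end{algorithm}

\begin{observation}\label{obs:sgs}
In expectation, \psgs uses $\poly(k,\log n,1/\eps)$ base computations and $\poly(k,\log n,1/\eps)$ other rounds.
\end{observation}
\begin{proof}
For a uniformly random order of $D$, each successive element of $P$ is bad with conditional probability at most $\eps$. If $b$ is the number of bad elements, then $\bE[2\eps|P|-b]\ge\eps\,\bE|P|\ge\eps$. This variable is at most $2\eps n$, so the prefix is acceptable with probability at least $1/(2n)$. By trying $2n$ orders per round, we find an acceptable prefix in $O(1)$ expected rounds. Appending it removes more than $\eps\beta r$ candidates from $V'$. Hence the inner loop has $O(\log n/(\eps\beta))$ iterations.

Next, consider one iteration of the while loop. For sets $S$ and $D$ of size at most $r$, let
\[
U(S,D)=\{u\in V\setminus(S\cup D): f(u\mid S)\ge\tau,\ S\cup D+u\in\cI\}.
\]
There are at most $(n+1)^{2r}$ such pairs. With probability at least $1/2$, the sample $V'$ therefore meets every $U(S,D)$ of size greater than $|V|/2$. Unless the run aborts, $V''=U(S_j,D)$, and this set misses $V'$ because $D$ is a base. So with probability at least $1/2$, the iteration aborts or halves the number of candidates. The while loop thus has $O(\log n)$ iterations in expectation.
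\end{proof}

\begin{theorem}\label{thm:submodular}
Let $\cI$ be $k$-extendible and let $f$ be non-negative and submodular. On every execution, the best output $S$ of \psgs over all guesses is independent and satisfies
\[
f(S)\ge(1-7\eps)\frac{k}{(k+1)^2}\,\OPT .
\]
If $f$ is monotone, then $f(S)\ge(1-7\eps)\OPT/(k+1)$. For fixed $k$ and $\eps$, the algorithm makes polynomially many queries per round. In expectation, it uses $n^{1/3+o(1)}$ rounds, of which only polylogarithmically many contain value queries.
\end{theorem}
\begin{proof}
The bound on rounds follows from Observation~\ref{obs:sgs} and Theorem~\ref{thm:base}, since there are $O(\log n)$ guesses. Consider the run with the correct guess, and let $\tau(u)$ be the threshold at which $u$ is appended. By submodularity, $f(S_j^+)$ is at least $f(\varnothing)$ plus the sum of the non-negative gains along $S_j$. Since all prefixes are acceptable, the following holds after each one is appended:
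\begin{equation}\label{eq:plus}
f(S_j^+)\ge f(S_j)\qquad\text{and}\qquad f(S_j^+)\ge(1-2\eps)\sum_{u\in S_j}\tau(u).
\end{equation}
As $S_j^+$ is independent, $f(S_j^+)\le\Gamma$. Hence $|S_j|\le2\Gamma/\tau$, and the run does not abort.

Let $O$ be an optimal solution and let $S_j^*$ be the final value of $S_j$. Following \cite{FHK20}, we maintain sets $O_j\subseteq O$, initially equal to $O$, with three properties:
\begin{itemize}
\item $S_j\cup O_j$ is independent;
\item no element of $O_j$ is in a solution or has been discarded for $j$;
\item $O_j$ contains $(O\cap S_j^*)\setminus S_j$.
\end{itemize}
An element is \emph{lost} by $j$ if it leaves $O_j$ without entering $S_j$. The sets are updated as follows.
\begin{itemize}
\item Suppose $u\in O$ is appended to $S_j$. Then $u\in O_j$, and we remove $u$ from all the sets. This causes at most $\ell-1=k$ losses.
\item Suppose $u\notin O$ is appended to $S_j$. Apply Lemma~\ref{lem:basic}(a) to $S_j\cup(O\cap S_j^*)+u\subseteq S_j^*$ and $S_j\cup O_j$. It suffices to remove at most $k$ elements of $O_j\setminus S_j^*$.
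\item Suppose Line~\ref{line:discard} discards elements for $j$. We remove them from $O_j$; none belongs to $S_j^*$. By Lemma~\ref{lem:basic}(a) for $S_j\cup D$ and $S_j\cup O_j$, this causes at most $k|D\setminus O_j|+|D\cap O_j|\le k|D|$ losses.
\end{itemize}

If $j$ loses $o$ while the threshold is $\tau$, then $f(o\mid S_j^*)\le\tau/(1-\eps)$. For the first threshold, this follows from the definition of $\Delta$. For a later one, $o$ was in $O_j$ when the previous while loop for $j$ ended. It was not a candidate then, so its gain was below $\tau/(1-\eps)$. Likewise, an element that remains in $O_j$ at the end has gain below $(1-\eps)^H\Delta\le\eps\OPT/n$.

Since $r\tau\le3\Gamma\le6\OPT$, the elements lost in one discard have total gain at most $k\beta r\tau/(1-\eps)\le8k\beta\OPT$. Each discard halves the number of candidates, so there are at most $(H+1)(\log_2n+1)$ discards per solution. Their total is thus at most $\eps\OPT$ per solution.

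Every element of $O\setminus S_j^*$ is either lost by $j$ or remains in $O_j$. Submodularity and \eqref{eq:plus} therefore give
\begin{align*}
\sum_{j=1}^\ell f(O\cup S_j^*)&\le\sum_{j=1}^\ell f(S_j^*)+\frac k{1-\eps}\sum_{j=1}^\ell\sum_{u\in S_j^*}\tau(u)+2\ell\eps\OPT\\
&\le\ell\cdot\frac{k+1}{1-3\eps}\,f(S)+2\ell\eps\OPT .
\end{align*}
By \eqref{eq:disjoint}, the left side is at least $k\OPT$, and for monotone $f$ it is at least $\ell\OPT$. Rearranging, and using $2\eps\le4\eps k/(k+1)$, proves both guarantees.
\end{proof}

\section{Hardness Results}\label{sec:hardness}

The matching lower bounds are known, and both concern randomized algorithms for partition matroids with polynomially many independence queries per round. Karp, Upfal and Wigderson \cite{KUW88} proved that finding a base requires $\Omega((n/\log n)^{1/3})$ rounds. Balkanski, Rubinstein and Singer \cite{BRS19} proved that $\tilde\Omega(n^{1/3})$ rounds are needed even to approximate $\max_{S\in\cI}|S|$ within any fixed constant. Every matroid is $k$-extendible for all $k\ge1$, so Theorems~\ref{thm:base} and~\ref{thm:submodular} give the following.

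\begin{corollary}
Fix $k\ge1$, and allow polynomially many queries per round. The randomized round complexity of each of these problems over $k$-extendible systems is $n^{1/3\pm o(1)}$:
\begin{itemize}
\item finding a base;
\item maximizing a non-negative monotone submodular function within any fixed ratio greater than $k+1$;
\item maximizing a non-negative submodular function within any fixed ratio greater than $(k+1)^2/k$.
\end{itemize}
\end{corollary}

\section{Conclusion}\label{sec:conclusion}

We have determined the exponent of the round complexity of finding a base of a $k$-extendible system, and shown that the best known guarantees for submodular maximization can be approached with the same exponent. The analysis uses only the exchange axiom that defines the class, and we make no claim for general $k$-systems.

The result is asymptotic, and its constants are far from practical. We have not reduced the factor $n^{o(1)}$ to a polylogarithmic one. Our number of queries per round is polynomial only for fixed $k$, because a witness is computed by listing all small deletion sets. Finally, we do not improve the approximation ratios themselves, so the gap between $k+1/2$ and $k+1$ for monotone objectives over $k$-extendible systems \cite{FHK20} is not addressed here.

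\end{document}
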